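# Weighted GKAT, one atom at a time: a short proof of soundness and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Koevering, Różowski and Silva proved that their axioms for Weighted Guarded Kleene Algebra with Tests (wGKAT), including a uniqueness axiom, are sound and complete for bisimilarity. We give a short, elementary and self-contained proof. At a fixed atom, expressions modulo provable equivalence form a semimodule in which guarded choice disappears, so linear algebra replaces the calculus of normal forms. We also give a direct decision procedure that takes $O(n^3)$ operations, in place of $O(n^3\log^2 n)$.

## 1. Known results and what is new

Van Koevering, Różowski and Silva [1] prove that, over a positive Conway semiring with refinement, two wGKAT expressions are bisimilar exactly when they are provably equal. They also decide bisimilarity in time $O(n^3\log^2n)$ for a fixed set of tests.

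Their proof adapts those for GKAT [2] and probabilistic GKAT [3], and is the only proof of this theorem that I know. Related completeness theorems concern different languages: skip-free expressions, where no uniqueness axiom is needed [7], and unweighted programs with jumps [8].

The new organizing idea here is to work throughout with the relation
$$e\equiv_\alpha f\quad\Longleftrightarrow\quad \alpha;e\equiv\alpha;f,$$
where $\alpha$ is an atom. Prefixing by an atom occurs as a step inside the calculations of [1]. We show that $\equiv_\alpha$ is a semimodule congruence, that it eliminates guarded choice, and that these relations jointly determine $\equiv$. The table shows the effect of this and of our other simplifications.

| In [1] | Here |
|---|---|
| Fourteen derived identities and nine lemmas on generalized sums | Lemmas 1 and 2 |
| A normal form theorem, proved by several pages of rewriting | A few lines of linear algebra (Lemma 3) |
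| A correspondence between solutions and homomorphisms into a quotient automaton | One displayed line (Lemma 4) |
| Weak pullback preservation and a final coalgebra | Lemma 6 |
| Soundness checked outcome by outcome, with lemmas imported from [3] | One induction on vectors (Lemma 7) |
| Generic coalgebraic partition refinement | Naive splitting of a table |

No result from the literature is used without proof. The following ideas are inherited.

- Showing that two expressions solve the same system goes back to Salomaa [4] and Milner [5].
- The two guarded-choice identities derived inside Lemma 2 are from [2].
- Lemma 5 follows Antimirov [9], and Lemma 6(c) is the argument of Gumm and Schröder [10].
- Proving soundness through derivatives modulo provability follows [1, 6].
- Partition refinement is classical [11].

## 2. Definitions and statement

The definitions in this section are those of [1].

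**Weights.** A *Conway semiring* is a semiring $S$ with an operation $^*$ satisfying $(a+b)^*=a^*(ba^*)^*$ and $(ab)^*=1+a(ba)^*b$. Put $b=1$ in the second law, and use the result to unfold $(ba^*)^*$ in the first. This gives
$$a^*=1+aa^*,\qquad 0^*=1,\qquad (a+b)^*=a^*+a^*b\,(a+b)^*.\tag{1}$$
The semiring has *refinement* if, whenever $r_1+r_2=s_1+s_2$, some $2\times2$ matrix over $S$ has row sums $r_1,r_2$ and column sums $s_1,s_2$.

**Syntax.** Tests $b,c$ are Boolean expressions over a finite set $T$ of primitive tests. False is $\mathbf 0$, true is $\mathbf 1$, negation is $\bar b$, and conjunction is $bc$. The letter $\alpha$ ranges over the atoms of the free Boolean algebra on $T$. For actions $p\in\mathrm{Act}$, return values $v\in\mathrm{Out}$ and weights $r,s\in S$, the set $\mathrm{Exp}$ is given by
$$e,f::=p\mid b\mid v\mid e+_bf\mid e\oplus_{r,s}f\mid e;f\mid e^{(b)}.$$
Sequencing binds more tightly than either choice. We write $\odot r$ for $\mathbf 1\oplus_{r,0}\mathbf 0$.

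**Semantics.** For a set $X$, let $M(X)$ be the free left $S$-semimodule on
$$\{\mathsf{acc},\mathsf{rej}\}\sqcup\mathrm{Out}\sqcup(\mathrm{Act}\times X).$$
A map $h:X\to Y$ induces a linear map $h_*:M(X)\to M(Y)$, which sends $(p,x)$ to $(p,h(x))$ and fixes the other generators. If $\mu\in M(\mathrm{Exp})$ has no $\mathsf{acc}$ term, let $\mu\cdot f$ be the result of replacing each $(p,g)$ by $(p,g;f)$.

The derivative $\partial_\alpha e\in M(\mathrm{Exp})$ is defined by the clauses below. We write $\partial_\alpha e=o_\alpha(e)\,\mathsf{acc}+\partial^+_\alpha e$, where $\partial_\alpha^+e$ has no $\mathsf{acc}$ term. With $\alpha$ understood, $\langle b\,?\,x:y\rangle$ means $x$ if $\alpha\le b$ and $y$ otherwise.
$$
\begin{aligned}
\partial_\alpha p&=(p,\mathbf 1),\qquad \partial_\alpha v=v,\qquad \partial_\alpha b=\langle b\,?\,\mathsf{acc}:\mathsf{rej}\rangle,\\
\partial_\alpha(e+_bf)&=\langle b\,?\,\partial_\alpha e:\partial_\alpha f\rangle,\\
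\partial_\alpha(e\oplus_{r,s}f)&=r\,\partial_\alpha e+s\,\partial_\alpha f,\\
\partial_\alpha(e;f)&=o_\alpha(e)\,\partial_\alpha f+\partial^+_\alpha e\cdot f,\\
\partial_\alpha(e^{(b)})&=\langle b\,?\ o_\alpha(e)^*\,\partial^+_\alpha e\cdot e^{(b)}:\mathsf{acc}\rangle.
\end{aligned}\tag{2}
$$
Call $e$ *productive* if $o_\alpha(e)=0$ for all $\alpha$. The function $E(e)_\alpha$ of [1] equals $o_\alpha(e)$, since its defining clauses are the $\mathsf{acc}$-coefficients of (2).

A relation $R\subseteq\mathrm{Exp}\times\mathrm{Exp}$, with projections $\pi_1,\pi_2$, is a *bisimulation* if there are maps $\rho_\alpha:R\to M(R)$ such that
$$(\pi_i)_*\,\rho_\alpha(z)=\partial_\alpha(\pi_i z)\qquad\text{for all }z\in R,\text{ all }\alpha,\text{ and }i=1,2.$$
Write $e\sim f$ if some bisimulation contains $(e,f)$.

**Axioms.** Let $\equiv$ be the least congruence in which Boolean-equivalent tests are interchangeable and the following hold.

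| | | | |
|---|---|---|---|
| G1 | $e+_be\equiv e$ | S1 | $\mathbf 1;e\equiv e\equiv e;\mathbf 1$ |
| G2 | $e+_bf\equiv b;e+_bf$ | S2 | $(e;f);g\equiv e;(f;g)$ |
| G3 | $e+_bf\equiv f+_{\bar b}e$ | S3 | $\mathbf 0;e\equiv\mathbf 0$ |
| G4 | $(e+_bf)+_cg\equiv e+_{bc}(f+_cg)$ | S4 | $(e\oplus_{r,s}f);g\equiv e;g\oplus_{r,s}f;g$ |
| W1 | $e\oplus_{r,s}e\equiv\odot(r+s);e$ | S5 | $(e+_bf);g\equiv e;g+_bf;g$ |
| W2 | $e\oplus_{r,s}f\equiv f\oplus_{s,r}e$ | S6 | $v;e\equiv v$ |
| W3 | $e\oplus_{r,s}(f\oplus_{t,u}g)\equiv(e\oplus_{r,st}f)\oplus_{1,su}g$ | S7 | $b;c\equiv bc$ |
| W4 | $e\oplus_{ru,s}f\equiv(\odot u;e)\oplus_{r,s}f$ | C1 | $\odot1\equiv\mathbf 1$ |
| D1 | $e\oplus_{r,s}(f+_bg)\equiv(e\oplus_{r,s}f)+_b(e\oplus_{r,s}g)$ | C2 | $\odot0;e\equiv\odot0$ |
| D2 | $e\oplus_{r,s}(f\oplus_{t,u}g)\equiv e\oplus_{r,1}(f\oplus_{st,su}g)$ | L1 | $e^{(b)}\equiv e;e^{(b)}+_b\mathbf 1$ |
| D3 | $b;(e\oplus_{r,s}f)\equiv b;(b;e\oplus_{r,s}b;f)$ | | |

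- **L2.** If $e\equiv(f\oplus_{r,s}\mathbf 1)+_cg$, then $c;e^{(b)}\equiv c;\big(\odot(s^*r);f;e^{(b)}+_b\mathbf 1\big)$.
- **F1.** If $e$ is productive and $g\equiv e;g+_bf$, then $g\equiv e^{(b)};f$.

A *Salomaa system* on a finite set $Z$ of unknowns assigns to each $z\in Z$ a term
$$\tau(z)=w_1+_{\alpha_1}(\cdots(w_k+_{\alpha_k}\mathbf 0)\cdots),$$
where $\alpha_1,\dots,\alpha_k$ lists the atoms. Each branch $w_i$ is a weighted sum $t_1\oplus_{r_1,1}(\cdots(t_m\oplus_{r_m,1}\odot0)\cdots)$. Each $t_j$ is either an expression or a term $g;z'$ with $g$ productive and $z'\in Z$.

A map $h:Z\to\mathrm{Exp}$ is a *solution* up to a congruence if each $h(z)$ is congruent to $\tau(z)[h]$, the result of substituting $h$ for the unknowns. Let $\doteq$ be the least congruence satisfying all the axioms and rules above, together with the uniqueness axiom:

- **UA.** If $h$ and $h'$ solve the same Salomaa system up to $\doteq$, then $h(z)\doteq h'(z)$ for all $z$.

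> **Theorem.** Let $S$ be a Conway semiring with refinement.
>
> 1. If $e\sim f$, then $e\doteq f$. There is a derivation that uses UA only once, as its last step, and avoids D1, D2, S5, L1 and F1.
> 2. If $e\doteq f$, then $e\sim f$.
> 3. For fixed $T$, whether $e\sim f$ can be decided in $O(n^3)$ steps, where $n$ is the total size of $e$ and $f$. Semiring operations and equality tests count as single steps.

The definition in [1] can also be read as allowing L2 and F1 only on premises proved without UA. Part 1 holds for that narrower reading and part 2 for our wider one, so the two readings agree.

## 3. One atom at a time

Put $e+f:=e\oplus_{1,1}f$ and $re:=\odot r;e$.

**Lemma 1.** *These operations make $\mathrm{Exp}/{\equiv}$ a left $S$-semimodule with zero $\odot0$. Moreover, $e\oplus_{r,s}f\equiv re+sf$, and each map $e\mapsto e;g$ is linear.*

*Proof.* W4 and W2 give $e\oplus_{r,s}f\equiv re+sf$. With all weights equal to $1$, W2 and W3 say that $+$ is commutative and associative.

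We have $1e\equiv e$ by C1 and S1, $0e\equiv\odot0$ by C2, and $re+se\equiv(r+s)e$ by W1. Hence $e+\odot0\equiv1e+0e\equiv e$.

W4 with $s=0$ now reads $(ru)e\equiv r(ue)$, and $u=0$ gives $r(\odot0)\equiv\odot0$. W3 with $r=0$ and $t=u=1$ reads $s(f+g)\equiv sf+sg$. Linearity of $e\mapsto e;g$ is S4 and S2. ∎

Recall that $e\equiv_\alpha f$ means $\alpha;e\equiv\alpha;f$. This is an equivalence relation containing $\equiv$.

**Lemma 2.**

- (a) *The relation $\equiv_\alpha$ is preserved by sums, by scalar multiples and by $e\mapsto e;g$.*
- (b) *If $e\equiv_\alpha f$ for every $\alpha$, then $e\equiv f$.*
- (c) *We have $b\equiv_\alpha\langle b\,?\,\mathbf 1:\mathbf 0\rangle$ and $e+_bf\equiv_\alpha\langle b\,?\,e:f\rangle$.*

*Proof.* (a) By D3, each operation $\oplus_{r,s}$ preserves $\equiv_\alpha$. This covers sums and the multiples $re\equiv e\oplus_{r,0}e$. For $e\mapsto e;g$, use S2.

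(b) G2 and G3 give
$$e+_bf\equiv b;e+_b\bar b;f.\tag{3}$$
By G1, the class of $e$ is therefore determined by the classes of $b;e$ and $\bar b;e$. Split in this way on each primitive test in turn, merging the prefixes by S2 and S7. The class of $e$ is then determined by the classes of the expressions $\alpha;e$.

(c) The first claim follows from S7. For the second, note that $\bar b;b;f\equiv\mathbf 0\equiv\bar b;\mathbf 0$ by S2, S7 and S3. So (3) gives $e+_bb;f\equiv e+_b\mathbf 0$ for every $f$. In particular, by G1 and G2,
$$b;e\equiv b;e+_bb;e\equiv e+_bb;e\equiv e+_b\mathbf 0.$$
Using these two facts and G4,
$$b;(e+_bf)\equiv(e+_bf)+_b\mathbf 0\equiv e+_b(f+_b\mathbf 0)\equiv e+_bb;f\equiv b;e.$$
If $\alpha\le b$, then $\alpha\equiv\alpha;b$, and so $e+_bf\equiv_\alpha e$. The case $\alpha\le\bar b$ follows by G3. ∎

Let $\mathrm{ev}:M(\mathrm{Exp})\to\mathrm{Exp}/{\equiv}$ be the linear map with
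$$\mathsf{acc}\mapsto\mathbf 1,\qquad\mathsf{rej}\mapsto\mathbf 0,\qquad v\mapsto v,\qquad(p,g)\mapsto p;g.$$
We also write $\mathrm{ev}(\mu)$ for any expression in that class. If $\mu$ has no $\mathsf{acc}$ term, then
$$\mathrm{ev}(\mu);f\equiv\mathrm{ev}(\mu\cdot f).\tag{4}$$
Indeed, both sides are linear in $\mu$, and they agree on generators by S3, S6 and S2.

**Lemma 3.** *For all $e$ and $\alpha$, we have $e\equiv_\alpha\mathrm{ev}(\partial_\alpha e)$.*

*Proof.* Use induction on the expression. Return values are immediate, and actions follow from S1. Tests and guarded choices follow from Lemma 2(c). Weighted choices follow from Lemmas 1 and 2(a).

For $e;f$ and $\ell=e^{(b)}$, put $s=o_\alpha(e)$ and $\mu=\partial_\alpha^+e$. The induction hypothesis says that $e\equiv_\alpha s\mathbf 1+\mathrm{ev}(\mu)$. By Lemma 2(a), linearity and (4),
$$e;f\ \equiv_\alpha\ sf+\mathrm{ev}(\mu\cdot f)\ \equiv_\alpha\ \mathrm{ev}(s\,\partial_\alpha f+\mu\cdot f)=\mathrm{ev}(\partial_\alpha(e;f)).$$

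For the loop, G1, G2 and the induction hypothesis give
$$e\equiv\alpha;e+_\alpha e\equiv(\mathrm{ev}(\mu)\oplus_{1,s}\mathbf 1)+_\alpha e.$$
This is the premise of L2 with $c=\alpha$. Its conclusion, together with (4) and Lemma 2(c), gives
$$\ell\ \equiv_\alpha\ \mathrm{ev}(s^*\mu\cdot\ell)+_b\mathbf 1\ \equiv_\alpha\ \mathrm{ev}(\partial_\alpha\ell).\qquad∎$$

**Lemma 4.** *If a finite bisimulation $R$ contains $(e,f)$, then $e\doteq f$.*

*Proof.* Take the elements of $R$ as unknowns. Let the $\alpha$-branch of $\tau(z)$ be $\rho_\alpha(z)$ written as a weighted sum, with $\mathsf{acc},\mathsf{rej},v,(p,z')$ written as $\mathbf 1,\mathbf 0,v,p;z'$. Actions are productive, so this is a Salomaa system.

For either projection $\pi$ and every $\alpha$, Lemmas 2(c), 1 and 3 give
$$\tau(z)[\pi]\ \equiv_\alpha\ \mathrm{ev}(\pi_*\rho_\alpha(z))=\mathrm{ev}(\partial_\alpha(\pi z))\ \equiv_\alpha\ \pi z.$$
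By Lemma 2(b), both projections are solutions up to $\equiv$. Apply UA at $z=(e,f)$. ∎

## 4. Completeness

It remains to make the bisimulation finite. Call $X\subseteq\mathrm{Exp}$ *closed* if $\partial_\alpha x\in M(X)$ for all $x\in X$ and all $\alpha$.

Define a list $P(e)$ of pairs in $\mathrm{Act}\times\mathrm{Exp}$, with one entry for each occurrence of an action in $e$. Here $\cup$ joins lists and $\cdot$ acts entrywise.
$$
\begin{gathered}
P(b)=P(v)=\varnothing,\qquad P(p)=\{(p,\mathbf 1)\},\qquad P(e+_bf)=P(e\oplus_{r,s}f)=P(e)\cup P(f),\\
P(e;f)=(P(e)\cdot f)\cup P(f),\qquad P(e^{(b)})=P(e)\cdot e^{(b)}.
\end{gathered}
$$
Let $X(e)$ consist of $e$ and the second components of the entries of $P(e)$.

**Lemma 5.** *For $x\in X(e)$, every pair occurring in $\partial_\alpha x$ lies in $P(e)$. Hence the finite set $X(e)$ is closed.*

*Proof.* Use induction and (2). The base cases are immediate.

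- For a choice between $e$ and $f$, either $x\in X(e)\cup X(f)$, or $x$ is the choice itself. In the latter case $\partial_\alpha x$ is a linear combination of $\partial_\alpha e$ and $\partial_\alpha f$.
- For $e;f$, either $x\in X(f)$, or $x=y;f$ with $y\in X(e)$. The pairs of $\partial_\alpha(y;f)$ lie in $P(f)$ or in $P(e)\cdot f$.
- For $\ell=e^{(b)}$, the pairs of $\partial_\alpha\ell$ lie in $P(e)\cdot\ell$. Every other $x$ is $y;\ell$ with $y\in X(e)$, so the pairs of $\partial_\alpha x$ lie there too. ∎

An equivalence relation $Q$ on a closed set, with quotient map $q$, is *stable* if $x\mathrel Qy$ implies $q_*\partial_\alpha x=q_*\partial_\alpha y$ for all $\alpha$.

**Lemma 6.**

- (a) *The equivalence on $\mathrm{Exp}$ generated by a bisimulation is stable.*
- (b) *The restriction of a stable equivalence to a closed subset is stable.*
- (c) *Every stable equivalence $Q$ is a bisimulation.*

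*Proof.* (a) On the bisimulation we have $q\pi_1=q\pi_2$. So each of its pairs $z=(x,y)$ satisfies
$$q_*\partial_\alpha x=(q\pi_1)_*\rho_\alpha(z)=(q\pi_2)_*\rho_\alpha(z)=q_*\partial_\alpha y.$$
This equality passes to the generated equivalence.

(b) For $x$ in the closed subset, restricting a class removes only terms with coefficient zero in $\partial_\alpha x$.

(c) First, any lists $r_1,\dots,r_m$ and $s_1,\dots,s_k$ with $m,k\ge1$ and equal totals are the row and column sums of a matrix. This is trivial if $m=1$ or $k=1$, and is refinement if $m=k=2$. Otherwise, assume by symmetry that $m\ge3$, and use induction on $m+k$. Merge the last two row sums, apply the $(m-1)\times k$ case, and split the merged row by the $2\times k$ case.

Now fix $\alpha$ and $(x,y)\in Q$. By stability, $\partial_\alpha x$ and $\partial_\alpha y$ agree on $\mathsf{acc}$, $\mathsf{rej}$ and $\mathrm{Out}$. Give $\rho_\alpha(x,y)$ these common coefficients.

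Consider each action $p$ and class $C$ such that $\{p\}\times C$ meets the support of either derivative. Let $C_0$ be the finite nonempty set of $x'\in C$ with $(p,x')$ in either support. By stability, the two derivatives have the same total on $\{p\}\times C_0$. Choose a $C_0\times C_0$ matrix with their respective coefficients as row and column sums. Use its $(x',y')$ entry as the coefficient of $(p,(x',y'))$ in $\rho_\alpha(x,y)$, and let all remaining coefficients be zero.

Then $\rho_\alpha(x,y)\in M(Q)$, and its projections are $\partial_\alpha x$ and $\partial_\alpha y$. ∎

**Proof of part 1.** If $e\sim f$, then a stable equivalence relates $e$ and $f$ by Lemma 6(a). Its restriction to $X(e)\cup X(f)$ is a finite bisimulation by Lemmas 5 and 6(b,c). Apply Lemma 4. The derivations in §3 use UA once, at the end, and never use D1, D2, S5, L1 or F1. ∎

## 5. Soundness

Part 2 follows from Lemma 6(c) and the next lemma.

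**Lemma 7.** *The relation $\doteq$ is stable.*

*Proof.* Let $q$ be the quotient map of $\doteq$. Suppressing $\alpha$, write
$$De=q_*\partial_\alpha e=o(e)\,\mathsf{acc}+de,\qquad\text{where } de=q_*\partial^+_\alpha e.$$
Since $\doteq$ is a congruence, the linear operation $\mu\mapsto\mu\cdot f$ descends to the $\mathsf{acc}$-free vectors of $M(\mathrm{Exp}/{\doteq})$. There it depends only on the $\doteq$-class of $f$. By S1 and S2 it satisfies
$$\mu\cdot\mathbf 1=\mu,\qquad(\mu\cdot f)\cdot g=\mu\cdot(f;g).$$
The clauses (2) hold with $D,d$ in place of $\partial_\alpha,\partial_\alpha^+$. In particular, $D(b;e)=\langle b\,?\,De:\mathsf{rej}\rangle$ and $D(\odot r;e)=r\,De$.

Write $e\approx f$ if $e\doteq f$ and $De=Df$ at every atom. By (2), $\approx$ is a congruence in which Boolean-equivalent tests are interchangeable. We show that $\approx$ satisfies every axiom and rule. Minimality of $\doteq$ then gives ${\doteq}\subseteq{\approx}$, which is the lemma.

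Premises that hold for $\approx$ also hold for $\doteq$. So in each case the conclusion is already known for $\doteq$, and only the values of $D$ need comparing.

*Axioms without loops.* By (2), both sides have the value shown.

| Axiom | Value of $D$ | Axiom | Value of $D$ |
|---|---|---|---|
| G1, S1 | $De$ | W1 | $(r+s)De$ |
| G2, G3 | $\langle b\,?\,De:Df\rangle$ | W2 | $rDe+sDf$ |
| G4 | $\langle c\,?\,\langle b\,?\,De:Df\rangle:Dg\rangle$ | W3, D2 | $rDe+stDf+suDg$ |
| D1 | $rDe+s\langle b\,?\,Df:Dg\rangle$ | W4 | $ruDe+sDf$ |
| D3 | $\langle b\,?\,rDe+sDf:\mathsf{rej}\rangle$ | C1 | $\mathsf{acc}$ |
| S2 | $o(e)o(f)Dg+o(e)\,df\cdot g+de\cdot(f;g)$ | C2 | $0$ |
| S4 | $rD(e;g)+sD(f;g)$ | S3 | $\mathsf{rej}$ |
| S5 | $\langle b\,?\,D(e;g):D(f;g)\rangle$ | S6 | $v$ |
| S7 | $\langle bc\,?\,\mathsf{acc}:\mathsf{rej}\rangle$ | | |

In the next three cases, $\ell=e^{(b)}$.

*L1.* If $b$ fails at $\alpha$, both sides give $\mathsf{acc}$. Otherwise, by (1),
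$$D(e;\ell)=(o(e)o(e)^*+1)\,de\cdot\ell=D\ell.$$

*L2.* If $c$ fails, both sides give $\mathsf{rej}$. If $c$ holds and $b$ fails, both give $\mathsf{acc}$. Suppose both hold, and put $t=o(f)$, $\mu=df\cdot\ell$ and $a=(s+rt)^*$. The premise gives $o(e)=s+rt$ and $de=r\,df$. So the left side gives $D\ell=ar\mu$. By (1), the right side gives
$$s^*r\,(t\,D\ell+\mu)=(s^*rt\,a+s^*)\,r\mu=ar\mu.$$

*F1.* If $b$ fails, the premise gives $Dg=Df=D(\ell;f)$. If $b$ holds, then $o(e)=o(\ell)=0$ and $d\ell=de\cdot\ell$. Since $g\doteq\ell;f$, the premise gives
$$Dg=de\cdot g=de\cdot(\ell;f)=D(\ell;f).$$

*UA.* Let $h,h'$ be solutions up to $\approx$, so that $h(z)\doteq h'(z)$ for all $z$. For productive $g$,
$$D(g;h(z))=dg\cdot h(z)=dg\cdot h'(z)=D(g;h'(z)).$$
Thus $g;h(z)\approx g;h'(z)$. Unknowns occur in $\tau$ only in such terms, and $\approx$ is a congruence. Hence $h(z)\approx\tau(z)[h]\approx\tau(z)[h']\approx h'(z)$. ∎

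## 6. The decision procedure

**Proof of part 3.** We first tabulate the derivatives on $X=X(e)\cup X(f)$ for each of the constantly many atoms.

The table of a subexpression $g$ has a row for $g$ and a row for the second component of each entry of $P(g)$. By Lemma 5, the only columns needed are $\mathsf{acc}$, $\mathsf{rej}$, the return values in $g$, and the entries of $P(g)$. Entries of $P(g)$ are named by action occurrences, so their expressions are never written out.

Build the tables bottom-up, following the proof of Lemma 5. By (2), each row is obtained from at most two earlier rows in $O(n)$ steps. There are $O(n)$ subexpressions with $O(n)$ rows each, so this takes $O(n^3)$ steps.

Now put all rows of the tables for $e$ and $f$ in one block. Repeat the following round until nothing changes.

1. In each row, add up the columns that have the same action and whose targets lie in the same block. The result, taken over all atoms, is the row's *signature*.
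2. Split each block into the rows that have the same signature as its first row, and the rest.

A round costs $O(n^2)$ steps, and there are $O(n)$ rounds.

We claim that rows naming $\doteq$-equivalent expressions are never separated. Suppose this holds at the start of a round. Rows naming the same expression then share a block, so the partition defines an equivalence $Q$ on $X$. Its quotient map $q$ factors through $X/{\doteq}$. The signature of $x$ is $(q_*\partial_\alpha x)_\alpha$, so $\doteq$-equivalent expressions have equal signatures by Lemmas 7 and 6(b). This proves the claim.

By the claim and part 1, the final $Q$ contains all bisimilar pairs in $X$. It is also stable, and hence a bisimulation by Lemma 6(c). So $e\sim f$ exactly when $e\mathrel Qf$. ∎

The formal bound in [1] counts only the refinement stage. Its size parameter counts actions twice, and assertions and return values once. The numbers of rows and columns above are linear in that parameter, so our refinement stage is cubic in it as well.

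## 7. The hypotheses on the semiring

Two remarks, not needed for the proof, explain the hypotheses.

**Positivity is automatic.** The paper [1] also assumes that $x+y=0$ implies $x=y=0$. We never used this, and it holds in every Conway semiring. Indeed, $u=1^*$ satisfies $u=1+u$, so $x+y=0$ gives
$$x=x+(x+y)u=x(1+u)+yu=(x+y)u=0.$$

**Refinement is necessary** for part 2 whenever there is an action $p$. Suppose $r_1+r_2=s_1+s_2$. By S1 and W1, the expressions $e=p\oplus_{r_1,r_2}p;\mathbf 1$ and $f=p\oplus_{s_1,s_2}p;\mathbf 1$ are provably equal. If they are bisimilar, sum the coefficients of $(p,(x,y))$ in $\rho_\alpha(e,f)$ in four groups, according to whether $x$ is the expression $\mathbf 1$ and whether $y$ is. The resulting $2\times2$ matrix has row sums $r_1,r_2$ and column sums $s_1,s_2$.

Like the theorem of [1], ours uses UA. We do not address whether UA can be derived from the other axioms.

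## References

1. S. Van Koevering, W. Różowski, A. Silva. *Weighted GKAT: Completeness and Complexity.* ICALP 2025, LIPIcs 334, 172:1–172:18. Full version: arXiv:2504.20385.
2. S. Smolka, N. Foster, J. Hsu, T. Kappé, D. Kozen, A. Silva. *Guarded Kleene Algebra with Tests: Verification of Uninterpreted Programs in Nearly Linear Time.* POPL 2020. arXiv:1907.05920.
3. W. Różowski, T. Kappé, D. Kozen, T. Schmid, A. Silva. *Probabilistic Guarded KAT Modulo Bisimilarity: Completeness and Complexity.* ICALP 2023. arXiv:2305.01755.
4. A. Salomaa. *Two complete axiom systems for the algebra of regular events.* J. ACM 13, 1966.
5. R. Milner. *A complete inference system for a class of regular behaviours.* J. Comput. Syst. Sci. 28, 1984.
6. T. Schmid. *Coalgebraic Completeness Theorems for Effectful Process Calculi.* PhD thesis, University College London.
7. T. Kappé, T. Schmid. *A General Completeness Theorem for Skip-free Star Algebras.* arXiv:2501.15325, 2025.
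8. S. Van Koevering, A. Silva, C. Zhang, T. Kappé. *CF-GKAT: A Complete Calculus for Non-Local Control Flow.* arXiv:2611.14201, 2026.
9. V. Antimirov. *Partial derivatives of regular expressions and finite automaton constructions.* Theoret. Comput. Sci. 155, 1996.
10. H. P. Gumm, T. Schröder. *Monoid-labeled transition systems.* Electron. Notes Theor. Comput. Sci. 44(1), 2001.
11. P. Kanellakis, S. A. Smolka. *CCS expressions, finite state processes, and three problems of equivalence.* Inform. and Comput. 86, 1990.
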